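\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator*{\osc}{osc}

\title[Pore Closure for the Magma Equation]{Finite-Time Pore Closure for the Magma Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lifespan of positive solutions to the magma equation with permeability $\phi^n$ and bulk viscosity $\phi^{-m}$, where $n\geq 1$ and $-n\leq m<1$. On the line, a conservation law keeps the porosity $\phi$ positive for all $H^1$ data when $n+3m\geq4$, and Simpson, Spiegelman and Weinstein conjectured global existence for a larger range of exponents. We show that for such data the range cannot be enlarged: whenever $n+3m<4$, the porosity can reach zero in finite time. This covers the classical case $(n,m)=(3,0)$. If $n+m<2$, the initial porosity can be taken smooth. For all the exponents considered and in every dimension, the pores can close from $C^\alpha$ data with a single singular point, for any $\alpha\in(0,1)$ with $\alpha\leq 2(1-m)/(n-m)$; on the line this bound on $\alpha$ is optimal. The main tool on the line is a pair of pointwise estimates for the derivative of the nonlocal compaction pressure, modelled on an estimate of Zhang and Zhao for the radiative heat flux.
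\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The slow ascent of a small amount of melt through a viscously deforming rock is modelled by the magma equation, cf. \cite{BR,McK,SS}:
\begin{equation}\label{magma}
\phi_t+\partial_z(\phi^n)-\nabla\cdot\big(\phi^n\nabla(\phi^{-m}\phi_t)\big)=0 .
\end{equation}
Here $t\geq0$ is the time, $x\in\R^d$ is the position, $z=x_d$ is the height, and the unknown $\phi>0$ is the porosity, normalized so that $\phi\to1$ as $|x|\to\infty$. The rock has permeability $\phi^n$ and bulk viscosity $\phi^{-m}$. The values used in geophysics are $2\leq n\leq3$ and $0\leq m\leq1$, see \cite{SW}, and the classical choice is $(n,m)=(3,0)$. Our standing assumption is
\begin{equation}\label{range}
n\geq1,\qquad -n\leq m<1 .
\end{equation}
In terms of the compaction pressure $P=\phi^{-m}\phi_t$, the Cauchy problem for \eqref{magma} is an ordinary differential equation coupled to an elliptic one:
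\begin{gather}
\phi_t=\phi^mP,\qquad \phi(0,x)=\phi_0(x),\label{ode}\\
\phi^mP-\nabla\cdot(\phi^n\nabla P)=-\partial_z(\phi^n).\label{ell}
\end{gather}
Equation \eqref{ell} degenerates where $\phi$ vanishes, so global solvability depends on whether the pores stay open.

The one-dimensional theory is due to G. Simpson, M. Spiegelman and M. I. Weinstein \cite{SSW}. They proved local wellposedness for positive data with $\phi_0-1\in H^1(\R)$, global existence near $\phi\equiv1$ for all exponents, and global existence for large data in a restricted range of exponents. The relevant conserved quantity is
\[
\int_\R\Big(\tfrac12\phi^{-2m}\phi_z^2+V(\phi)\Big)dz,\qquad V''(s)=s^{-n-m},\quad V(1)=V'(1)=0 .
\]
It bounds $|\int_1^{\phi}s^{-m}\sqrt{V(s)}\,ds|$ pointwise. Under \eqref{range}, this keeps $\phi$ away from zero when $n+3m\geq4$, for instance when $(n,m)=(4,0)$, but not when $(n,m)=(3,0)$ or $(2,0)$. Global existence for a larger range of exponents was conjectured in \cite{SSW}.

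Later work gave global solutions near certain solitary waves \cite{SW,SWR}. The paper \cite{SWR} treats the Hamiltonian case $n+m=0$ and points out that no general global existence theorem is known there. For $d\geq2$ and $m=0$, D. M. Ambrose, G. Simpson, J. D. Wright and D. G. Yang \cite{ASWY} constructed local solutions and solitary waves. A local theory for a related model with discontinuous porosities is developed in \cite{BBK}. We know of no earlier example in which a positive solution of \eqref{ode}, \eqref{ell} loses its positivity. The aim of this paper is to show that this does happen, and to determine for which exponents it happens in the class of \cite{SSW}.

For $0<\beta<1$, let $C^\beta(\R^d)$ be the space of bounded, uniformly H\"older continuous functions, and put
\[
\X^\beta=\big\{\phi:\ \phi-1\in L^2(\R^d)\cap C^\beta(\R^d),\ \inf\phi>0\big\}.
\]
A positive function with $\phi-1\in H^s(\R^d)$, $s>d/2$, belongs to one of these sets. Each $\phi_0\in\X^\beta$ generates a unique maximal solution $\phi\in C^1([0,T^*);\X^\beta)$. If $T^*<\infty$, then $\phi(t)$ converges uniformly as $t\uparrow T^*$ to a continuous function $\phi(T^*)$ which has a zero; see Lemmas \ref{local} and \ref{cont}. In other words, a finite lifespan always means pore closure. Our result reads as follows.

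\begin{theorem}\label{main}
Assume \eqref{range}, let $T>0$, and set
\[
\alpha_*=\frac{2(1-m)}{n-m}.
\]
\begin{itemize}
\item[(i)] Let $d=1$ and $n+m<2$. There is $\phi_0\geq1$ with $\phi_0-1\in C_c^\infty(\R)$ such that $T^*\leq T$.

\item[(ii)] Let $d=1$, $n+m\geq2$, $\alpha\in(0,1)$ and $\alpha\leq\alpha_*$. There is $\phi_0\geq1$ in $\X^\alpha$, smooth except at one point and equal to $1$ outside a bounded interval, such that $T^*\leq T$. If $\alpha>1/2$, then also $\phi_0-1\in H^1(\R)$.

\item[(iii)] Let $d\geq2$, $\alpha\in(0,1)$ and $\alpha\leq\alpha_*$. Let $\bar\phi>0$ be nonconstant, with $\bar\phi-1\in C_c^\infty(\R^d)$. There is a point $x_0$ such that, for every ball $B$ centered at $x_0$, some $\phi_0\in\X^\alpha$, smooth except at $x_0$ and equal to $\bar\phi$ outside $B$, has $T^*\leq T$. Moreover, $\phi_0-1\in H^s(\R^d)$ for all $s<d/2+\alpha$, and $\phi(T^*,x)$ is comparable to $|x-x_0|^{\alpha/(1-m)}$ near $x_0$.

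\item[(iv)] The exponent $\alpha_*$ in {\rm(ii)} is optimal. If $d=1$, $n+m>2$, and $\phi_0\in\X^\beta$ satisfies
\begin{equation}\label{little}
\sup_{z\in\R}\big(\phi_0(z+h)-\phi_0(z)\big)=o(h^{\alpha_*})\qquad\text{as }h\downarrow0,
\end{equation}
then $T^*=\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{range} and let $d=1$. The solution is global for every positive $\phi_0$ with $\phi_0-1\in H^1(\R)$ if and only if $n+3m\geq4$.
\end{corollary}

\begin{remark} We add some comments on the scope of these statements.
\begin{itemize}
\item The sufficiency in Corollary \ref{cor} is what the conservation law of \cite{SSW} gives. The necessity is new. It shows that, for $H^1$ data, global existence extends to no further pair of exponents in \eqref{range}.
\item For $(n,m)=(3,0)$ we have $\alpha_*=2/3$. The pores can thus close from $C^{2/3}$ data in every dimension, in particular from data in $1+H^1(\R)$ and in $1+H^2(\R^3)$. For $(n,m)=(2,0)$, every $\alpha<1$ is allowed.
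\item Part (i) contains the Hamiltonian equations $n+m=0$, $n\geq1$, of \cite{SWR}. For them global existence fails even for smooth data.
\item When $n+m\geq2$, as in the geophysical range, our data have a cusp. By (iv), this cannot be avoided if $d=1$ and $n+m>2$. We make no claim about Lipschitz data when $d=1$ and $n+m=2$. Nor do we decide whether the pores can close from smooth data in $\R^d$, $d\geq2$; the data in (iii) are less regular than those admitted in \cite{ASWY}.
\end{itemize}
\end{remark}

We next describe the obstacles to closing the pores and how they are overcome. Put
\begin{equation}\label{notation}
\nu=1-m,\qquad \gamma=\frac1{\alpha_*}\geq\frac12,\qquad u=\phi^\nu,\qquad \ell=\phi^{(n-m)/2}=u^\gamma ,
\end{equation}
so that \eqref{ode} becomes $u_t=\nu P$. The compaction length $\ell$ is the distance over which \eqref{ell} transmits a change of pressure. The first obstacle is that $\ell$ vanishes with $\phi$. A suction $P<0$ is therefore screened from the places where the porosity is lowest, and it might only drain the rock down to a thin positive layer. The second obstacle is that we have no control of the shape of such a layer, although it influences $P$ nonlocally.

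Our starting point is an idea of J.-H. Zhang and H.-J. Zhao \cite{ZZ} from radiation hydrodynamics. There the radiative flux $q$, the specific volume $v$ and the temperature $\theta$ are related by
\[
avq-\Big(\frac{q_x}{v}\Big)_x=-b(\theta^4)_x .
\]
They noticed that the sign of the Green kernel gives the pointwise bound $q_x/v\leq b\theta^4$, although $q$ is nonlocal, and they used it to bound $\theta$ from below. For $d=1$, equation \eqref{ell} has the same form, with $(av,1/v,b\theta^4)$ replaced by $(\phi^m,\phi^n,\phi^n)$. The corresponding bound is
\begin{equation}\label{intro1}
P_z<1 ,
\end{equation}
and it says that the melt flux $F=\phi^n(1-P_z)$ is positive. Using this positivity, we prove a companion estimate in the opposite direction:
\begin{equation}\label{intro2}
P_z\geq \frac{4P}{\ell}-C
\end{equation}
at each point below which $\ell$ stays under a slowly growing affine function. The hypothesis is only an upper bound on the porosity, which removes the second obstacle. Since $u_{zt}=\nu P_z$, integrating \eqref{intro2} in time shows that the slope $u_z$ drops by at most
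\[
Ct+4\int_{u(t,z)}^{u_0(z)}s^{-\gamma}ds .
\]
If $n+m<2$, that is, if $\gamma<1$, this loss stays bounded as $u\to0$. If $\gamma\geq1$, it can be paid for by a cusp in $u_0$. In both cases a steep ramp keeps its slope while it is drained, so it cannot flatten into a thin layer, and a tall column of melt above it forces $u$ down to zero.

For $d\geq2$ we use the fact that the melt can flow around a point. Harnack's inequality on annuli then yields a pointwise bound for $\nabla P$ in terms of the value of $P$ at the tip of a cusp. This bound takes the place of \eqref{intro2} and is integrated in time in the same way.

Section 2 contains the proofs of Theorem \ref{main} and Corollary \ref{cor}. Two lemmas on the continuation of solutions are proved in the appendix.

\medskip
\noindent\textit{Notations.} The letters $C$ and $c$ stand for positive constants which may change from line to line; their dependence is specified where it matters. We write $f\asymp g$ if $cg\leq f\leq Cg$. Further, $f_+=\max\{f,0\}$, $\langle z\rangle=(1+z^2)^{1/2}$, $B_\rho=\{|x|<\rho\}$, and $e_d$ is the vertical unit vector. Besides \eqref{notation}, we always use
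\begin{equation}\label{incr}
\tu(t,x)=u(t,x)-u_0(x)=\nu\int_0^tP(s,x)\,ds .
\end{equation}

\section{The proof of Theorem \ref{main}}

We shall use three classical facts, see \cite[Theorem 8.24, Section 8.11 and Corollary 8.21]{GT}. Let $\Omega$ be a bounded connected open set, let $\Omega'\subset\Omega$ be compact, and let $w\in H^1(\Omega)$ be a weak solution of
\[
bw-\nabla\cdot(a\nabla w)=g_0+\nabla\cdot g,\qquad C_*^{-1}\leq a\leq C_*,\quad 0\leq b\leq C_* .
\]
Then the following hold, with constants depending only on $\Omega$, $\Omega'$, $C_*$ and $\beta$.
\begin{itemize}
\item[(E1)] For some $\beta_0\in(0,1)$, \ $\|w\|_{C^{\beta_0}(\Omega')}\leq C(\|w\|_{L^2}+\|g_0\|_{L^\infty}+\|g\|_{L^\infty})$.
\item[(E2)] If $\|a\|_{C^\beta}\leq C_*$, then $\|w\|_{C^{1,\beta}(\Omega')}\leq C(\|w\|_{L^2}+\|g_0\|_{L^\infty}+\|g\|_{C^\beta})$.
\item[(E3)] If $b$, $g_0$, $g$ vanish and $w\geq0$, then $\max_{\Omega'}w\leq C\min_{\Omega'}w$.
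\end{itemize}
For $d=1$ only (E1) and (E2) are needed, and they follow by integrating the equation.

\begin{lemma}[Local existence]\label{local}
For $\phi\in\X^\beta$, equation \eqref{ell} has a unique solution $P[\phi]\in H^1(\R^d)$, and $\phi\mapsto P[\phi]$ is locally Lipschitz from $\X^\beta$ to $H^1\cap C^{1,\beta}$. For $\phi_0\in\X^\beta$, the problem \eqref{ode}, \eqref{ell} has a unique maximal solution $\phi\in C^1([0,T^*);\X^\beta)$.
\end{lemma}

\begin{proof}
The Lax--Milgram theorem gives $P$, with $\|P\|_{H^1}\leq C\|\phi^n-1\|_{L^2}$, and (E2) on unit balls gives $P\in C^{1,\beta}(\R^d)$. The difference $Z=P[\phi_1]-P[\phi_2]$ solves
\begin{equation}\label{diff}
\phi_1^mZ-\nabla\cdot(\phi_1^n\nabla Z)=(\phi_2^m-\phi_1^m)P[\phi_2]+\nabla\cdot\big((\phi_1^n-\phi_2^n)(\nabla P[\phi_2]-e_d)\big),
\end{equation}
and the same two estimates yield the Lipschitz bound. Picard's theorem now applies to \eqref{ode}.
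\end{proof}

Note that $\phi-1$, $P$ and $\nabla P$ tend to zero at infinity, being uniformly continuous and square integrable. The next two lemmas are proved in the appendix.

\begin{lemma}[Pressure bound]\label{press}
There are $C_0,c_0>0$, depending only on $d,n,m$, with the following property. If $\phi\in\X^\beta$, $R\geq1$, and $1/2\leq\phi\leq2$ for $|z|\geq R$, then
\[
|P[\phi](x)|\leq C_0\big(1+Re^{-c_0(|z|-R)_+}\big),\qquad x\in\R^d .
\]
\end{lemma}

\begin{lemma}[Continuation]\label{cont}
If $T^*<\infty$, then $P$ is bounded on $[0,T^*)\times\R^d$, and $\phi(t)$ converges uniformly as $t\uparrow T^*$ to a bounded continuous function which has a zero.
\end{lemma}

In particular, $T^*$ does not depend on the choice of $\beta$. The rest of the proof is divided into five parts.

\subsection{Pointwise estimates on the compaction pressure}

Let $d=1$ and fix the time. With the melt flux $F=\phi^n(1-P_z)$, equation \eqref{ell} reads
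\begin{equation}\label{sys}
F_z=-\phi^mP,\qquad P_z=1-\phi^{-n}F .
\end{equation}
Both $F$ and $P$ are of class $C^1$, and $(F,P)\to(1,0)$ as $z\to\pm\infty$. By \eqref{sys}, $P$ has one more derivative than $\phi$. Hence, by \eqref{incr} and induction, a smooth datum gives a solution which is smooth in $z$ for all $t<T^*$.

We begin with the counterpart of the estimate in \cite{ZZ}.

\begin{lemma}\label{pos}
We have $F>0$, that is, $P_z<1$. Consequently $\tu_z(t,z)\leq\nu t$.
\end{lemma}

\begin{proof}
Otherwise $F$ attains a nonpositive minimum at some $z_0$. By \eqref{sys}, $P(z_0)=0$ and $P_z(z_0)\geq1$. Thus $P>0$ and $F_z<0$ just to the right of $z_0$, which is impossible at a minimum.
\end{proof}

The estimate in the other direction comes from an invariant region in the half plane $F>0$. Set
\[
k=\frac{2n}{n-m}\geq1,\qquad \tau=\min\Big\{1,\frac2k\Big\},\qquad A=3+24k,\qquad \eta=\frac1{A+1}.
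\]

\begin{lemma}\label{region}
On an interval $[z_1,z_2]$, let $\phi>0$ be continuous, and let $F>0$ and $P$ be $C^1$ functions with
\[
F'=-\phi^mP,\qquad P'\leq1-\phi^{-n}F .
\]
Let $L$ be an affine function with $L'=-\eta$ and $L\geq\phi^{(n-m)/2}$, and put
\[
X=FL^{-k},\qquad Y=P+L\Big(\frac{X^\tau+X}4-A\Big).
\]
If $Y(z_1)<0$, then $Y<0$ on $[z_1,z_2]$.
\end{lemma}

\begin{proof}
It suffices to show that $Y'<0$ at every zero of $Y$. Write
\[
f=\phi^{-n}F,\qquad Q=P/L,\qquad s=\phi L^{-2/(n-m)}\in(0,1].
\]
Then $X=s^nf\leq f$ and $LX'=-s^mQ+k\eta X$. With $E=s^m(\tau X^{\tau-1}+1)>0$ we obtain
\[
Y'=P'-\frac14QE+\eta\Big(A+\frac{k\tau-1}4X^\tau+\frac{k-1}4X\Big).
\]
Since $k\tau\leq2$ and $X^\tau\leq1+f$, the last term is at most $\eta(A+\frac14+\frac k4f)\leq1+\frac18f$. Hence
\begin{equation}\label{Yprime}
Y'\leq2-\frac78f-\frac14QE .
\end{equation}
At a zero of $Y$ we have $Q=A-\frac14(X^\tau+X)$.

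Suppose that $m<0$. Then $\tau=1$ and $E=2s^m$. As $n+m\geq0$,
\[
-\frac14QE=\frac14s^{n+m}f-\frac A2s^m\leq\frac f4-\frac A2 ,
\]
and \eqref{Yprime} gives $Y'\leq2-A/2<0$.

Suppose that $m\geq0$. Then $\tau=2/k$ and $n(1-\tau)=m$, so $E=\tau f^{\tau-1}+s^m$. Also $Q\geq A-\frac14-\frac f2$. If $f\geq4$, then $E\leq2$ and $-Q\leq f/2$, whence $Y'\leq2-\frac58f<0$. If $f<4$, then $Q\geq24k$ and $E\geq\tau/4=1/(2k)$, whence $Y'\leq2-3<0$.
\end{proof}

\begin{lemma}\label{point}
Let $\phi\in\X^\beta$ and $z\in\R$. If
\begin{equation}\label{major}
\ell(y)\leq\ell(z)+\eta(z-y)\qquad\text{for all }y\leq z,
\end{equation}
then at the point $z$
\begin{equation}\label{pointwise}
P\leq A\ell,\qquad P_z\geq\frac{4P}{\ell}-4A .
\end{equation}
\end{lemma}

\begin{proof}
Take $L(y)=\ell(z)+\eta(z-y)$. Since $F$ and $P$ are bounded, $Y(y)\to-\infty$ as $y\to-\infty$. Lemmas \ref{pos} and \ref{region} give $Y(z)<0$. At the point $z$ we have $L=\ell$ and $X=1-P_z>0$. Therefore $P+\frac14\ell(1-P_z)<A\ell$, which implies both inequalities.
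\end{proof}

\subsection{Estimate on the lower bound of the slope}\label{sec:slope}

We construct the data for (i) and (ii) together. In case (i) we have $\frac12\leq\gamma<1$, and we put $\alpha=1$. In case (ii) we have $\gamma\geq1$, $\alpha<1$ and $\alpha\gamma\leq1$. In this subsection, constants depend only on $n,m,\alpha$.

Let $K=7\gamma\nu A$ and $R_0=4/\eta$. Decreasing $T$, we may assume that $KT\leq\eta/4$. Put $\Gamma_0(z)=\min\{2,-\eta z/2\}$, and define a barrier on $[0,T]\times\R$ by
\[
\Gamma(t,z)=\begin{cases}(\Gamma_0(z)+Kt)_+&\text{in case (i)},\\ (1+Kt)\,\Gamma_0(z)_+&\text{in case (ii)}.\end{cases}
\]
It satisfies $(\Gamma_0)_+\leq\Gamma\leq3$. Thus $\Gamma\geq2$ for $z\leq-R_0$, while $\Gamma=0$ for $z\geq\frac12$. It is nondecreasing in $t$, and nonincreasing and $\eta$-Lipschitz in $z$. Moreover,
\begin{equation}\label{super}
\Gamma_t>\gamma\nu A\,\Gamma^{2-1/\gamma}\qquad\text{wherever }\Gamma>0 .
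\end{equation}
Indeed, in case (i) we have $\Gamma_t=K$ and $\Gamma^{2-1/\gamma}\leq3$, and in case (ii) we have $\Gamma_t\geq K\Gamma/2$ and $\Gamma^{2-1/\gamma}\leq3\Gamma$.

Next let $p=2/\min\{1,\gamma\}$ and
\[
G(z)=|z|^{\alpha-1}\langle z\rangle^{p-\alpha}\geq\max\big\{|z|^{\alpha-1},\langle z\rangle^{p-1}\big\}\geq1 .
\]
In case (i), $G$ is smooth. In case (ii), $1/G$ extends continuously by the value $0$ at $z=0$. For a constant $\Lambda\geq1$ to be fixed below, define the ramp
\[
u_*(z)=1+\Lambda\int_{-\infty}^z\chi(y)G(y)\,dy .
\]
Here $\chi:\R\to[0,1]$ is smooth, equals $1$ on $[-R_0,\infty)$, and is supported so close to this half line that $u_*(-R_0)^\gamma<2$. Then
\begin{equation}\label{ramp}
u_*'=\Lambda G\ \text{ and }\ u_*\leq C\Lambda\langle z\rangle^p\quad\text{for }z\geq-R_0,\qquad u_*\geq cz^p\quad\text{for }z\geq1 .
\end{equation}
Given $z_*\geq2$, choose $u_0\geq1$ which equals $u_*$ on $(-\infty,z_*+1]$, is smooth on $(0,\infty)$, and equals $1$ for $z\geq z_*+2$. The datum $\phi_0=u_0^{1/\nu}$ has the regularity stated in (i) or (ii); note that $G\in L^2_{\rm loc}$ if $\alpha>1/2$.

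The next lemma says that the ramp keeps half of its slope wherever it lies above the barrier.

\begin{lemma}\label{slope}
One can choose $\Lambda$, depending only on $n,m,\alpha$, so that the following holds for every $z_*\geq2$. If $T^*>T$, then each point of
\[
\W=\big\{(t,z)\in[0,T]\times(-\infty,z_*]:\ \ell(t,z)\geq\Gamma(t,z)\big\}
\]
satisfies
\begin{equation}\label{good}
z>-R_0\qquad\text{and}\qquad\frac{\tu_z(t,z)}{G(z)}>-\frac\Lambda2 .
\end{equation}
\end{lemma}

\begin{proof}
The set $\W$ is compact, since $\ell\to1$ as $z\to-\infty$, uniformly in $t\in[0,T]$. The function $\tu_z/G$ is continuous. Hence the points of $\W$ where \eqref{good} fails form a compact set. This set does not meet $\{t=0\}$, because $\tu(0)=0$ and $\ell(0,z)<2$ for $z\leq-R_0$. Suppose that it is not empty, and let $(t_1,z_1)$ be one of its points with the least time $t_1>0$.

\smallskip
\emph{Step 1: \eqref{pointwise} holds on $\W\cap\{t\leq t_1\}$.} Let $t<t_1$. On any interval in $(-\infty,z_*]$ on which $\ell\geq\Gamma$, \eqref{good} gives $u_z\geq\Lambda G/2$ almost everywhere. As $u$ is absolutely continuous in $z$, both $\ell$ and $\ell-\Gamma$ increase on such an interval. So if $\ell(t,y)>\Gamma(t,y)$, then $\ell>\Gamma$ on all of $[y,z_*]$, and $\ell$ increases there. It follows that
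\[
\ell(t,y)\leq\max\{\Gamma(t,y),\ell(t,z)\}\qquad\text{for }y\leq z\leq z_* .
\]
By continuity this is also true for $t=t_1$. If $(t,z)\in\W$, then $\Gamma(t,y)\leq\ell(t,z)+\eta(z-y)$. Thus \eqref{major} holds, and Lemma \ref{point} applies.

\smallskip
\emph{Step 2: $(t,z_1)\in\W$ for all $t\in[0,t_1]$.} Suppose that $\ell(t_0,z_1)<\Gamma(t_0,z_1)$ for some $t_0<t_1$. At the first time $t\in(t_0,t_1]$ with $\ell(t,z_1)=\Gamma(t,z_1)$, we have $\Gamma>0$ and $\ell_t\geq\Gamma_t$. But Step 1 gives
\[
\ell_t=\gamma\nu\,\ell^{1-1/\gamma}P\leq\gamma\nu A\,\Gamma^{2-1/\gamma}
\]
at this point, contrary to \eqref{super}. In particular $(0,z_1)\in\W$, so $z_1>-R_0$. It is therefore the second inequality of \eqref{good} that fails at $(t_1,z_1)$. In case (ii) this forces $z_1\neq0$.

\smallskip
\emph{Step 3: the loss of slope.} By Steps 1 and 2 we may integrate \eqref{pointwise} in time at $z=z_1$. Since $\nu P/\ell=u^{-\gamma}u_t$, we get
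\begin{equation}\label{loss}
-\tu_z(t_1,z_1)\leq4A\nu T+4I,\qquad I=\int_{u(t_1,z_1)}^{u_*(z_1)}s^{-\gamma}ds .
\end{equation}
In case (i) we have $p(1-\gamma)=p-2$, so \eqref{ramp} gives
\[
I\leq Cu_*(z_1)^{1-\gamma}\leq C\Lambda^{1-\gamma}G(z_1).
\]

In case (ii) we need a lower bound for $u(t_1,z_1)$. If $z_1<0$, then $u(t_1,z_1)^\gamma\geq\Gamma_0(z_1)=\eta|z_1|/2$. If $z_1>0$, note that $[0,T]\times[0,z_*]\subset\W$. Letting $t\uparrow t_1$ in \eqref{good}, we find $u_z(t_1,\cdot)\geq\Lambda G/2$ on $(0,z_*]$, and hence $u(t_1,z_1)\geq z_1^\alpha/2$. Put $\xi=\min\{1,|z_1|\}$. Since $\alpha\leq1/\gamma$, in both situations $u(t_1,z_1)\geq c\,\xi^{1/\gamma}$, with $c<1$. Therefore
\[
I\leq\int_{c\xi^{1/\gamma}}^1s^{-\gamma}ds+\ln u_*(z_1)\leq C\xi^{\alpha-1}+\ln u_*(z_1)\leq C(1+\ln\Lambda)G(z_1).
\]
In the middle inequality we used $\alpha\leq1/\gamma$ if $\gamma>1$, and $\alpha<1$ if $\gamma=1$.

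In both cases \eqref{loss} gives $\tu_z(t_1,z_1)\geq-\Lambda G(z_1)/4$ once $\Lambda$ is large in terms of $n,m,\alpha$. This contradicts the conclusion of Step 2.
\end{proof}

\subsection{Pore closure on the line}

We now prove (i) and (ii). Fix $\Lambda$ and $u_*$ as above, and write $\phi_*=u_*^{1/\nu}$ and $\ell_*=u_*^\gamma$. Suppose that $T^*>T$. We show that this contradicts the positivity of $F$ when $z_*$ is large. Constants may now depend on $T$ and $u_*$, but not on $z_*$.

Since $[0,T]\times[\frac12,z_*]\subset\W$, Lemma \ref{slope} gives $u(t,z)\geq\frac12(u_*(z)-u_*(\frac12))$ on this rectangle. Since $(t,-R_0)\notin\W$, we have $u(t,-R_0)\leq3^{1/\gamma}$, and Lemma \ref{pos} gives $\tu(t,z)\leq C\langle z\rangle$ for $z\geq-R_0$. Together with \eqref{ramp}, these bounds show that
\begin{equation}\label{comp}
\phi(t,z)\asymp\phi_*(z)\qquad\text{on }[0,T]\times[1,z_*].
\end{equation}
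Introduce the time integrals
\[
M(z)=\int_0^TF(t,z)\,dt>0,\qquad D(z)=-\int_0^TP(t,z)\,dt=\frac{u_0(z)-u(T,z)}\nu .
\]
By \eqref{sys}, $M'=\phi_0-\phi(T)$. The mean value theorem for $u\mapsto u^{1/\nu}$, together with \eqref{sys} and \eqref{comp}, then yields
\begin{equation}\label{MD}
M'=\sigma D\quad\text{with }\sigma(z)\asymp\phi_*(z)^m,\qquad D'\leq C\phi_*^{-n}M-T\qquad\text{on }[1,z_*].
\end{equation}
At the left end point we have $D(1)\leq u_*(1)/\nu$ and, by \eqref{good},
\[
M(1)\leq C\int_0^T\big(1-P_z(t,1)\big)dt=C\Big(T-\frac{\tu_z(T,1)}\nu\Big)\leq C .
\]

Let $J(z)=1+\int_1^z\phi_*^{-n}M\,dy$, an increasing function. From \eqref{MD},
\begin{equation}\label{DJ}
D(z)\leq CJ(z)-T(z-1),\qquad M(z)\leq CJ(z)\Big(1+\int_1^z\phi_*^m\,dy\Big).
\end{equation}
We have $\phi_*^{-n}=\ell_*^{-1}\phi_*^{-(n+m)/2}$ and $\phi_*^m=\ell_*^{-1}\phi_*^{(n+m)/2}$. The function $\phi_*\geq1$ is nondecreasing, $n+m\geq0$, and $\ell_*\geq cz^2$ by \eqref{ramp}. Hence
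\[
J'=\phi_*^{-n}M\leq\frac{CJ}{\ell_*}\Big(1+\int_1^z\frac{dy}{\ell_*}\Big)\leq\frac{CJ}{z^2},
\]
and Gronwall's inequality gives $J\leq C$.

By \eqref{DJ}, there is $z_2\geq1$, independent of $z_*$, such that $D\leq-Tz/2$ on $[z_2,z_*]$ and $M(z_2)\leq C$, provided $z_*>z_2$. We also have $\phi_*^m\geq cz^{-2}$ for $z\geq1$. This is clear if $m\geq0$. If $m<0$, it follows from \eqref{ramp}, because \eqref{range} gives $|m|/\nu\leq\min\{1,\gamma\}=2/p$. So \eqref{MD} yields $M'\leq-c/z$ on $[z_2,z_*]$, and
\[
0<M(z_*)\leq C-c\ln(z_*/z_2).
\]
This is false for large $z_*$. For such $z_*$ we must have $T^*\leq T$, and (i) and (ii) are proved.

\subsection{Pore closure in higher dimensions}

We turn to (iii), so that $d\geq2$, $\alpha<1$ and $\alpha\gamma\leq1$. Let $\bar P=P[\bar\phi]$. Outside a ball we have $\Delta\bar P=\bar P$, so $\bar P$ and $\nabla\bar P$ decay exponentially, and integrating \eqref{ell} gives $\int\bar\phi^m\bar P\,dx=0$. Also $\bar P\not\equiv0$, since $\partial_z\bar\phi\not\equiv0$. Thus $\bar P(x_0)<0$ at some point $x_0$. After a translation,
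\[
x_0=0,\qquad s_0:=-\bar P(0)>0 .
\]

We shall choose four small parameters $\kappa,r,\varepsilon,\delta_0\in(0,\frac12)$, in this order, with $\varepsilon\leq r/2$. In this subsection, $C$ and $c$ depend only on $d,n,m,\alpha,\bar\phi$. Take $\zeta\in C_c^\infty(B_2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_1$, and let $\phi_0=u_0^{1/\nu}$, where
\[
u_0(x)=\zeta(x/\varepsilon)\big(\delta_0+|x/\varepsilon|^\alpha\big)+\big(1-\zeta(x/\varepsilon)\big)\bar\phi(x)^\nu .
\]
This datum is positive and equals $\bar\phi$ outside $B_{2\varepsilon}$. It has the stated regularity, since $|x|^\alpha\in H^s_{\rm loc}$ for $s<d/2+\alpha$.

We argue by continuity, under the \emph{a priori} assumption
\begin{equation}\label{boot}
|\tu|\leq\varepsilon\ \text{ in }\R^d,\qquad|\nabla\tu|\leq1\ \text{ for }|x|\geq\varepsilon,\qquad|\nabla\tu|\leq\frac\alpha2\varepsilon^{-\alpha}|x|^{\alpha-1}\ \text{ for }0<|x|\leq\varepsilon .
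\end{equation}
Define the height and the width of the tip, and a model profile, by
\[
\delta(t)=u(t,0)<1,\qquad\lambda(t)=\varepsilon\,\delta(t)^{1/\alpha},\qquad U(\rho)=\min\Big\{1,\Big(\frac{\lambda+\rho}\varepsilon\Big)^\alpha\Big\}.
\]
By \eqref{boot}, $u-\delta$ lies between $\frac12|x/\varepsilon|^\alpha$ and $\frac32|x/\varepsilon|^\alpha$ in $B_\varepsilon$. Hence, for small $\varepsilon$,
\begin{equation}\label{shape}
u\asymp U(|x|)\ \text{ in }\R^d,\qquad|\nabla u|\leq C\varepsilon^{-\alpha}|x|^{\alpha-1}\ \text{ in }B_{2\varepsilon}\setminus\{0\},\qquad|\nabla u|\leq C\ \text{ outside }B_{2\varepsilon}.
\end{equation}
Moreover, $1/2\leq\phi\leq2$ outside a fixed ball. Lemma \ref{press}, and then (E2) on balls of radius $\varepsilon/2$, give
\begin{equation}\label{outer}
|P|\leq C\ \text{ in }\R^d,\qquad|\nabla P|\leq C/\varepsilon\ \text{ for }|x|\geq\varepsilon .
\end{equation}

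The following pointwise estimate replaces Lemma \ref{point}.

\begin{lemma}\label{tip}
Let $\kappa\leq1-2^{-\alpha/2}$. Let $r$ be small in terms of $\kappa$, and $\varepsilon$ small in terms of $\kappa$ and $r$. At any time at which \eqref{boot} holds, the suction $S=-P$ satisfies
\begin{gather}
S(0)\geq c\lambda^{\alpha/2},\label{tip1}\\
|\nabla S(x)|\leq C\kappa\,S(0)\,\lambda^{-\alpha/2}(\lambda+|x|)^{\alpha/2-1}\qquad\text{for }|x|\leq r/2.\label{tip2}
\end{gather}
\end{lemma}

\begin{proof}
We use the classical method of comparison with solutions of the homogeneous equation on dyadic balls. Put
\[
\rho_j=2^{-j}r,\qquad\mu_j=\min_{|x|=\rho_j}S,\qquad\omega_j=\osc_{|x|=\rho_j}S,
\]
and let $j_*$ be the index with $\lambda\leq\rho_{j_*}<2\lambda$.

\smallskip
\emph{Step 1: the largest scale.} Outside $B_{2\varepsilon}$, the bounded function $Z=P-\bar P$ solves \eqref{diff}, with uniformly elliptic coefficients and a right-hand side $g_0+\nabla\cdot g$ such that $|g_0|+|g|\leq C\varepsilon$. Let $\chi_\varepsilon$ be $0$ in $B_{2\varepsilon}$, $1$ outside $B_{2\sqrt\varepsilon}$, and affine in $\ln|x|$ in between. Since $d\geq2$, we have $\|\nabla\chi_\varepsilon\|_{L^2}^2\leq C/|\ln\varepsilon|$. Testing with $\chi^2Z$, where $\chi=e^{-c_1|x|}\chi_\varepsilon$, gives
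\[
\int\chi^2Z^2dx\leq C\int\big(\varepsilon^2\chi^2+Z^2|\nabla\chi|^2\big)dx\leq C\int\big(\varepsilon^2\chi^2+c_1^2\chi^2Z^2+|\nabla\chi_\varepsilon|^2\big)dx .
\]
For a small fixed $c_1>0$ we get $\int\chi^2Z^2dx\leq C/|\ln\varepsilon|$. By (E1), $\max_{|x|=r}|Z|\leq C(r)|\ln\varepsilon|^{-1/2}$ once $2\sqrt\varepsilon<r/2$. Taking first $r$ and then $\varepsilon$ small, we obtain $|S-s_0|\leq\kappa s_0/4$ on $|x|=r$. Hence
\begin{equation}\label{start}
\mu_0\geq s_0/2,\qquad\omega_0\leq\kappa\mu_0 .
\end{equation}

\smallskip
\emph{Step 2: one dyadic scale.} Let $j\leq j_*$ and $\rho=\rho_j$, and assume that
\begin{equation}\label{ind}
\mu_j\geq2^{-j}\mu_0,\qquad\omega_j\leq\kappa\mu_j .
\end{equation}
In $B_\rho$ write $S=h+w$, where $\nabla\cdot(\phi^n\nabla h)=0$ and $w\in H_0^1(B_\rho)$. By the maximum principle, $\mu_j\leq h\leq\mu_j+\omega_j\leq2\mu_j$. The function $w$ solves
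\[
\phi^mw-\nabla\cdot(\phi^n\nabla w)=-\phi^mh+\partial_z(\phi^n).
\]
We test this with $w$. In $B_\rho$ we have $(|x|/\rho)^\alpha U(\rho)\leq U(|x|)\leq U(\rho)$, and $m/\nu>-1$. So \eqref{shape} gives
\begin{equation}\label{energy}
\int_{B_\rho}\phi^n|\nabla w|^2dx\leq\int_{B_\rho}(\phi^mh^2+\phi^n)\,dx\leq C\rho^d\big(U(\rho)^{m/\nu}\mu_j^2+U(\rho)^{n/\nu}\big).
\end{equation}

Now rescale, setting $\hat\phi(y)=U(\rho)^{-1/\nu}\phi(\rho y)$, $\hat w(y)=w(\rho y)$ and $\hat h(y)=h(\rho y)$. Then
\[
e^2\hat\phi^m\hat w-\nabla\cdot(\hat\phi^n\nabla\hat w)=-e^2\hat\phi^m\hat h+\rho\,\partial_{y_d}(\hat\phi^n),\qquad e:=\rho\,U(\rho)^{-\gamma}.
\]
The condition $\alpha\gamma\leq1$ enters here: it gives $e\leq\max\{\rho,\varepsilon\}\leq r$. Let
\[
(\Omega,\Omega')=\begin{cases}\big(\{\frac18<|y|<1\},\ \{\frac14\leq|y|\leq\frac12\}\big)&\text{if }j<j_*,\\[1mm] \big(B_1,\ \overline{B_{1/2}}\big)&\text{if }j=j_*.\end{cases}
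\]
By \eqref{shape}, $\hat\phi\asymp1$ and $|\nabla\hat\phi|\leq C|y|^{\alpha-1}$ in $\Omega$, so $\|\hat\phi\|_{C^\alpha(\Omega)}\leq C$. Since $\hat w=0$ on $|y|=1$, \eqref{energy} and Poincar\'e's inequality give $\|\hat w\|_{L^2(\Omega)}\leq C(e\mu_j+\rho)$. By \eqref{start} and \eqref{ind}, $\rho\leq2r\mu_j/s_0$.

We apply (E2) to $\hat w$, and (E2) and (E3) to $\hat h-\mu_j\geq0$; the set $\Omega$ is connected because $d\geq2$. This gives constants $C_1$ and $\vartheta\in(0,1)$, independent of $j$ and of the four parameters, such that
\begin{equation}\label{one}
|\hat w|+|\nabla\hat w|\leq C_1r\mu_j\quad\text{and}\quad|\nabla\hat h|\leq C\omega_j\quad\text{on }\Omega',\qquad\osc_{\Omega'}\hat h\leq\vartheta\omega_j .
\end{equation}

\smallskip
\emph{Step 3: iteration.} We require that $3C_1r\leq(1-\vartheta)\kappa$. Then \eqref{one} implies
\[
\mu_{j+1}\geq(1-C_1r)\mu_j\geq(1-\kappa)\mu_j,\qquad\omega_{j+1}\leq(\vartheta\kappa+2C_1r)\mu_j\leq\kappa(1-C_1r)\mu_j\leq\kappa\mu_{j+1}.
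\]
By \eqref{start} and induction, \eqref{ind} and \eqref{one} hold for all $j\leq j_*$. For $j=j_*$, \eqref{one} also gives $S(0)\geq(1-\kappa)\mu_{j_*}$. Since $1-\kappa\geq2^{-\alpha/2}$,
\[
\mu_j\leq(1-\kappa)^{j-j_*-1}S(0)\leq2(\rho_j/\lambda)^{\alpha/2}S(0),\qquad0\leq j\leq j_* .
\]
Taking $j=0$ yields \eqref{tip1}. Finally, the sets $\rho_j\Omega'$, $0\leq j\leq j_*$, cover $\overline{B_{r/2}}$. On the $j$-th set, $\lambda+|x|\asymp\rho_j$ and $|\nabla S|\leq C\kappa\mu_j/\rho_j$ by \eqref{one}. This yields \eqref{tip2}.
\end{proof}

We can now finish the proof of (iii). Suppose that \eqref{boot} holds on $[0,t]$, where $t<T^*$. By \eqref{tip1},
\[
\delta'=-\nu S(\cdot,0)\leq-c\,\varepsilon^{\alpha/2}\delta^{1/2}.
\]
Thus $\delta$ is strictly decreasing, and $\delta(t)>0$ forces
\begin{equation}\label{time}
t\leq T_0:=C\varepsilon^{-\alpha/2}\delta_0^{1/2}.
\end{equation}
We integrate \eqref{tip2} in time, using $\nu S(\cdot,0)\,dt=-\alpha\varepsilon^{-\alpha}\lambda^{\alpha-1}d\lambda$. For $0<|x|\leq\varepsilon$ this gives
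\[
|\nabla\tu(t,x)|\leq C\kappa\varepsilon^{-\alpha}\int_0^\infty\lambda^{\alpha/2-1}(\lambda+|x|)^{\alpha/2-1}d\lambda=C_2\kappa\,\varepsilon^{-\alpha}|x|^{\alpha-1},
\]
the integral being finite because $0<\alpha<1$. By \eqref{outer}, we also have $|\tu|\leq CT_0$ in $\R^d$, and $|\nabla\tu|\leq CT_0/\varepsilon$ for $|x|\geq\varepsilon$.

Choose $\kappa\leq1-2^{-\alpha/2}$ with $C_2\kappa\leq\alpha/4$. Choose $r$ and $\varepsilon$ as in Lemma \ref{tip}, with $B_{2\varepsilon}\subset B$. Then choose $\delta_0$ so small that $T_0\leq T$ and $CT_0\leq\varepsilon/2$. All three bounds in \eqref{boot} are now improved by a factor $\frac12$. Their right-hand sides are bounded below by a positive constant, $\tu(0)=0$, and $\tu$ is continuous in time with values in $C^{1,\alpha}(\R^d)$. Hence \eqref{boot} holds on all of $[0,T^*)$, and \eqref{time} gives $T^*\leq T$.

By Lemma \ref{cont}, $\phi(T^*)$ has a zero, and by \eqref{shape} it can only be at the origin. So $\lambda\to0$, and $u(T^*,x)\asymp|x/\varepsilon|^\alpha$ in $B_\varepsilon$. This proves (iii).

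\subsection{Estimate on the lower bound of the porosity}

It remains to prove (iv), where $d=1$ and $\gamma>1$. Suppose that $T^*<\infty$. Constants may now depend on the solution, but not on $(t,z)\in[0,T^*)\times\R$.

By Lemma \ref{cont}, $P$ and $\phi$ are bounded. So is $F$. Indeed, by \eqref{sys}, the integral of $\phi^{-n}F>0$ over any unit interval is at most $C$. Hence $F\leq C$ at some point of this interval. Since $n+m\geq0$, we also have $|(F^2)_z|\leq C\phi^mF\leq C\phi^{-n}F$, and the bound on $F$ follows.

By Lemma \ref{pos}, for $h>0$,
\[
u(t,z+h)-u(t,z)\leq u_0(z+h)-u_0(z)+\nu T^*h .
\]
By \eqref{little} and $\gamma>1$, the right-hand side is at most $o(h^{1/\gamma})$, uniformly in $z$. Hence there is $h_0>0$ such that
\[
\ell(t,z+h)\leq2^\gamma\ell(t,z)+\eta h\qquad\text{for }0\leq h\leq h_0
\]
and all $(t,z)$. Fix $(t,z)$, let $N\geq1$, and consider on $-h_0\leq y\leq0$ the reflected functions
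\[
\phi(t,z-y),\qquad N^{-1}F(t,z-y),\qquad-N^{-1}P(t,z-y),\qquad L(y)=2^\gamma\ell(t,z)-\eta y .
\]
They satisfy the hypotheses of Lemma \ref{region}. Since $L(-h_0)\geq\eta h_0$ and $F$ and $P$ are bounded, we can choose $N$, independently of $(t,z)$, so that $Y(-h_0)<0$. Then $Y(0)<0$, which implies
\[
-P(t,z)\leq2^\gamma NA\,\ell(t,z).
\]
Therefore $u_t\geq-Cu^\gamma\geq-Cu$, and $u\geq e^{-CT^*}\inf u_0$. This contradicts Lemma \ref{cont}, and Theorem \ref{main} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
A positive $\phi_0\in1+H^1(\R)$ lies in $\X^{1/2}$, and by \eqref{incr} the solution stays in $1+H^1(\R)$ up to $T^*$. Note that $n+3m<4$ if and only if $\alpha_*>1/2$.

If $\alpha_*>1/2$, then a datum with $T^*<\infty$ is given by (i), or by (ii) with $1/2<\alpha<\alpha_*$. If $\alpha_*\leq1/2$, then $n+m>2$, and \eqref{little} holds because
\[
|\phi_0(z+h)-\phi_0(z)|\leq h^{1/2}\|\phi_0'\|_{L^2(z,z+h)}=o(h^{1/2})
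\]
uniformly in $z$. So (iv) applies.
\end{proof}

\section{Appendix}

Here we prove the two lemmas on which the continuation of solutions rests.

\begin{proof}[Proof of Lemma \ref{press}]
Constants depend only on $d,n,m$. Let $N=\|P\|_{L^\infty}$, which is finite by Lemma \ref{local}.

We first estimate $P$ in the far field by means of an exponential weight. Let $x_1$ have height $z_1$, with $\rho=|z_1|-R\geq2$, and let $\chi=(e^{-2c_0|x-x_1|}-e^{-2c_0\rho})_+$. On the support of $\chi$ we have $1/2\leq\phi\leq2$. Testing \eqref{ell} with $\chi^2P$ gives
\[
\int\chi^2P^2dx\leq C\int\big(\chi^2+P^2|\nabla\chi|^2\big)dx\leq C\int\chi^2dx+Cc_0^2\int\chi^2P^2dx+Cc_0^2N^2\rho^de^{-4c_0\rho}.
\]
Fix $c_0$ so small that the middle term can be absorbed. Since $\chi\geq c$ on the unit ball about $x_1$, (E1) gives $|P(x_1)|\leq C(1+Ne^{-c_0\rho})$. After enlarging the constant,
\begin{equation}\label{far}
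|P(x)|\leq C_3\big(1+Ne^{-c_0(|z|-R)_+}\big)\qquad\text{for all }x\in\R^d .
\end{equation}
Choose $\rho_0>0$ with $C_3e^{-c_0\rho_0}\leq\frac12$, and put $R'=R+\rho_0$. Then $|P|\leq N':=C_3+N/2$ for $|z|\geq R'$.

In the slab $|z|<R'$ we compare $P$ with a hydrostatic pressure. Let $\xi=(P-z-R'-N')_+$ in the slab and $\xi=0$ outside it. This function is Lipschitz, and it has compact support because $P\to0$ at infinity. Testing \eqref{ell} with $\xi$ gives
\[
\int\big(\phi^mP\xi+\phi^n|\nabla\xi|^2\big)dx=0 .
\]
Since $P>0$ where $\xi>0$, it follows that $\xi=0$. Thus $P\leq N'+2R'$. In the same way, the test function $(z-R'-N'-P)_+$ gives $P\geq-N'-2R'$. Hence $N\leq2C_3+4R'\leq CR$, and the lemma follows from \eqref{far}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cont}]
Put $C_4=2^{|m|}C_0$. Choose $t_0\in[0,T^*)$ with $C_4(T^*-t_0)\leq\frac18$, and then $R_1\geq1$ with $|\phi(t_0)-1|\leq\frac18$ for $|z|\geq R_1$. Let
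\[
R(t)=R_1\exp\Big(\frac{8C_4}{c_0}(t-t_0)\Big),\qquad\Theta(t)=\sup_{|z|\geq R(t)}|\phi(t,x)-1| .
\]
The function $\Theta$ is continuous. If $\Theta\leq\frac12$ on $[t_0,t]$, then \eqref{ode} and Lemma \ref{press} give, for $|z|\geq R(t)$,
\[
|\phi(t,x)-1|\leq\frac18+C_4\int_{t_0}^t\Big(1+R(s)e^{-c_0(|z|-R(s))}\Big)ds\leq\frac38,
\]
where we used $C_4R=c_0R'/8$ with $R'=dR/ds$. Hence $\Theta\leq\frac12$ on $[t_0,T^*)$, and $P$ is bounded by Lemma \ref{press}. By \eqref{incr}, $u(t)$ converges uniformly as $t\uparrow T^*$ to a nonnegative continuous function which tends to $1$ at infinity. The same is then true of $\phi(t)$.

Suppose that the limit has no zero. Then $\phi\asymp1$ on $[0,T^*)\times\R^d$. By (E1), $P$ is bounded in $C^{\beta_0}$, so $\phi$ is bounded in $C^{\min\{\beta,\beta_0\}}$. By (E2), $\nabla P$ is bounded as well. Moreover $\|P\|_{L^2}\leq C\|u-1\|_{L^2}$, and Gronwall's inequality bounds both norms. So $u_t=\nu P$ is bounded in $L^2\cap C^\beta$, and $\phi(t)$ converges in $\X^\beta$ as $t\uparrow T^*$. Lemma \ref{local} then extends the solution beyond $T^*$, a contradiction.
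\end{proof}

\end{document}
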